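# Instability of dipole solitons and a sharp stability criterion for inhomogeneous highly dispersive optical fibers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the orbital stability of the self-similar dipole solitons that Triki and Kruglov obtained for the nonlinear Schrödinger equation with varying second-, third- and fourth-order dispersion, Kerr nonlinearity and gain. In a homogeneous fiber the dipole is unstable for all parameters at which it exists. Every antisymmetric pulse with an energy deficit $\delta>0$ moves a fixed distance away from the dipole within a propagation length $O(1/\delta)$. In an inhomogeneous fiber the self-similar dipole is stable if and only if the accumulated fourth-order dispersion is bounded. The proofs are analytical and make no spectral assumption.

## I. Introduction

Femtosecond pulses in optical fibers are affected by third- and fourth-order dispersion (FOD), as well as by group velocity dispersion and the Kerr effect. The corresponding nonlinear Schrödinger equation (NLSE) has an exact $\mathrm{sech}^2$ soliton [1,2]. It also has an exact two-humped $\mathrm{sech}\cdot\tanh$ soliton, the dipole, which to our knowledge goes back to Höök and Karlsson [3]. Triki and Kruglov [4] constructed self-similar dipoles in fibers whose dispersion, nonlinearity and gain vary with distance. Their preprint leaves stability as an open problem. In later work [5] they describe these dipoles as stable, and report simulations in which pairs of dipoles survive added noise.

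Rigorous results are available for the opposite relative sign of FOD and nonlinearity. Natali and Pastor [6] proved orbital stability of the $\mathrm{sech}^2$ soliton. Parker and Aceves [7] showed, under hypotheses on the primary pulse, that well separated multi-pulses are unstable. Both works concern solitons whose wave number lies outside the spectrum of linear waves.

The wave number of the dipole lies inside that spectrum, so the dipole is an *embedded* soliton. Buryak [8] and Yang, Malomed and Kaup [9] argued that such solitons decay when their energy is lowered, and Pelinovsky and Yang [10] derived a formal normal form for this process. Numerical work also indicates exponential instability of multi-humped embedded solitons; see [8] and the survey [11]. The idea of a one-sided instability is due to these authors.

However, these arguments are formal or numerical, and we know of no proof that decides the stability of the dipole. One obstacle is that eigenvalues embedded in the continuous spectrum must be excluded, and the theorems of this kind in [12,13] concern the second-order NLSE. In this paper we exclude them for antisymmetric perturbations of the dipole. We then prove nonlinear instability, with a bound on the propagation length, and identify exactly which of the fibers of Ref. [4] carry a stable dipole.

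The paper is arranged as follows. Section II normalizes the equation and states the instability theorem. Section III shows that the dipole has no antisymmetric internal modes. Section IV proves the instability. Section V treats variable coefficients, and Sec. VI concludes.

## II. The traveling dipole and its perturbations

In a homogeneous fiber the pulse envelope obeys

$$iE_z=\alpha E_{\tau\tau}+i\sigma E_{\tau\tau\tau}-\epsilon E_{\tau\tau\tau\tau}-\gamma|E|^2E. \tag{1}$$

The dipole exists when $\gamma\epsilon>0$ and $3\sigma^2>8\alpha\epsilon$. Following [4], put

$$E=E_0\,\psi(Z,x)\,e^{i(\kappa z+\sigma\tau/4\epsilon)},\qquad Z=\epsilon w^4z,\qquad x=w\Big[\tau-\frac{\sigma(\sigma^2-4\alpha\epsilon)}{8\epsilon^2}z\Big],$$

$$w^2=\frac{3\sigma^2-8\alpha\epsilon}{80\epsilon^2},\qquad E_0^2=\frac{120\epsilon w^4}{\gamma},\qquad \kappa=11\epsilon w^4-\frac{\sigma^2}{16\epsilon^2}\Big(\frac{3\sigma^2}{16\epsilon}-\alpha\Big).$$

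All parameters disappear, and Eq. (1) becomes

$$i\psi_Z+L_0\psi+120|\psi|^2\psi=0,\qquad L_0=\partial_x^4+10\partial_x^2-11. \tag{2}$$

The dipole is the stationary solution $\varphi=\operatorname{sech}x\tanh x$. The symbol of $L_0$ is $\Omega(k)=(k^2+1)(k^2-11)$, so the dipole resonates with linear waves at $k=\pm k_0$, where $k_0=\sqrt{11}$.

We write $\|\cdot\|$ for the $L^2(\mathbb R)$ norm and $\langle f,g\rangle=\int f\bar g\,dx$. The pulse energy $\|\psi\|^2$ is conserved, and $\|\varphi\|^2=2/3$.

Since $\Omega''''=24$, van der Corput's lemma bounds the kernel of $e^{iZL_0}$ by $C|Z|^{-1/4}$. The Strichartz estimates [14] therefore hold for the pair $L^8_ZL^\infty_x$. The usual contraction argument gives global $L^2$ solutions and preserves oddness. For two solutions of norm at most 1, an interval $J$ of length at most 1 and any $Z'\in J$, it also gives

$$\|\psi_1-\psi_2\|_{L^\infty(J;L^2)}+\|\psi_1-\psi_2\|_{L^8(J;L^\infty)}\le C\|\psi_1(Z')-\psi_2(Z')\|. \tag{3}$$

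The distance to the family of dipoles is

$$d(\psi)=\inf_{\theta,x_0\in\mathbb R}\|\psi-e^{i\theta}\varphi(\cdot-x_0)\|.$$

**Theorem 1.** *There are absolute constants $c_*,C_*>0$ with the following property. Let $\psi$ be any odd $L^2$ solution of Eq. (2) with $\delta=\|\varphi\|^2-\|\psi\|^2>0$. Then every interval of length $C_*/\delta$ contains a point $Z$ with $d(\psi(Z))\ge c_*$.*

The theorem applies to the inputs $\lambda\varphi$ with $\lambda\uparrow1$. Hence the dipole is orbitally unstable in $L^2$ and in every Sobolev space $H^n$.

The linearization about $\varphi$ involves

$$W=120\varphi^2,\qquad L_+=L_0+3W,\qquad L_-=L_0+W.$$

These satisfy $L_-\varphi=0$, $L_+\varphi'=0$ and $L_+\varphi=2W\varphi$.

## III. Absence of antisymmetric internal modes

**Proposition 1.**

*(a) If $u\in L^2$ is odd and $L_+u=c\varphi$ for a constant $c$, then $u=0$ and $c=0$.*

*(b) For real $\lambda\ne0$, the system*

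$$L_+u=\lambda v,\qquad L_-v=\lambda u \tag{4}$$

*has no nonzero odd $L^2$ solution.*

We may take $u,v$ real. Changing the sign of $v$ changes that of $\lambda$, so it suffices to treat $\lambda>0$.

### A. Series solutions

Let $T=\tanh x$, $S=\operatorname{sech}^2x$ and $e_m=\tanh x\operatorname{sech}^mx$. Then $e_m''=m^2e_m-(m+1)(m+2)e_{m+2}$, and so

$$L_0e_m=p(m)e_m-q(m+2)e_{m+2}+k(m+4)e_{m+4},\qquad We_m=120(e_{m+2}-e_{m+4}),$$

where

$$p=(m^2-1)(m^2+11),\qquad q=2m(m-1)(m^2-2m+7),\qquad k=m(m-1)(m-2)(m-3).$$

In the variable $e^{-2x}$, the point $x=+\infty$ is a regular singular point of Eq. (4), with behaviors $e^{-mx}$ where $p(m)=\pm\lambda$. By Frobenius theory [15], the solutions that are square integrable at $+\infty$ decay exponentially. Their dimension is the number of these roots with $\operatorname{Re}m>0$.

For $0<\mu<2$ and $\lambda=p(\mu)$, a decaying solution is

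$$u_\mu=\sum_{n\ge0}c_ne_m,\qquad v_\mu=\sum_{n\ge0}d_ne_m,\qquad c_0=d_0=1.$$

Here and below **$m$ stands for $\mu+2n$**. The coefficients, taken to be zero for $n<0$, obey

$$\begin{aligned}p\,c_n-(q-360)c_{n-1}+(k-360)c_{n-2}&=\lambda d_n,\\ p\,d_n-(q-120)d_{n-1}+(k-120)d_{n-2}&=\lambda c_n.\end{aligned} \tag{5}$$

They are determined because $p(m)>|\lambda|$ for $n\ge1$. After division by $p$, the recurrences tend to $c_n-2c_{n-1}+c_{n-2}=0$, so the series converge for $x>0$. We shall use the factorizations

$$k-360=(m-6)(m+3)(m^2-3m+20),\qquad k-120=(m-5)(m+2)(m^2-3m+12). \tag{6}$$

**Lemma 1.** *If such a series solution extends to an odd solution on $\mathbb R$, then it terminates. The same holds for the first recurrence alone with a finitely supported right-hand side.*

*Proof.* The functions $\sum c_nS^n$ and $\sum d_nS^n$ solve linear differential equations with polynomial coefficients, whose only finite singular points are $S=0$ and $S=1$. They are holomorphic at $0$. Oddness makes $u/T$ and $v/T$ analytic functions of $T^2=1-S$, so they are also holomorphic at $1$. They are therefore entire, and their coefficients decay faster than any geometric sequence.

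For large $n$, Eq. (5) can be solved backwards with bounded coefficients. Such fast decay is thus possible only if the series terminates. ∎

### B. Part (a) and the range $11\le\lambda\le36$

We have $L_+(x\varphi')=4\varphi''''+20\varphi''=24e_1-360e_3+480e_5$. In part (a), the odd function $u_1=u-cx\varphi'/24$ therefore satisfies

$$L_+u_1=c(15e_3-20e_5).$$

The decaying solutions of this equation are the series $\sum c_ne_{1+2n}$ with $c_0$ free. By Lemma 1 the series for $u_1$ terminates. A last term with index $N\ge1$ would require $k(2N+5)=360$, which Eq. (6) forbids. Hence $u_1=c_0e_1$ and $240c_0(e_3-e_5)=c(15e_3-20e_5)$. This gives $c=c_0=0$ and proves (a).

For $11\le\lambda\le36$, all roots of $p(m)=-\lambda$ have zero real part. The only decaying solution is $(u_\mu,v_\mu)$ with $1<\mu<2$. If it were odd, it would terminate at some index $N$, and Eqs. (5) and (6) would give $\mu+2N+4\in\{5,6\}$. This is impossible.

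### C. The range $0<\lambda<11$

Now there are two decaying solutions, $(u_{\mu_+},v_{\mu_+})$ and $(u_{\mu_-},-v_{\mu_-})$, where

$$p(\mu_\pm)=\pm\lambda,\qquad 0<\mu_-<1<\mu_+<1.363.$$

We separate them by the signs of two sequences,

$$y_n=(m-1)(m-2)c_n-m(m-4)c_{n-1},\qquad z_n=y_n-\tfrac72c_n.$$

**Lemma 2.** *For $\mu=\mu_-$ we have $\sum y_n=+\infty$, and for $\mu=\mu_+$ we have $\sum y_n=-\infty$. In both cases $\sum z_n=+\infty$. Each of these sequences eventually has constant sign.*

The lemma settles this range. Put $G_\mu=u_\mu/T=\sum c_nS^{m/2}$ and

$$\mathcal D=(\vartheta-1)(\vartheta-2)-S(\vartheta^2-4),\qquad \vartheta=2S\frac{d}{dS}.$$

Then $\mathcal DG_\mu=\sum y_nS^{m/2}$. Suppose that $A_+u_{\mu_+}+A_-u_{\mu_-}$ extends to an odd solution. Then $G=A_+G_{\mu_+}+A_-G_{\mu_-}$ is holomorphic at $S=1$. If $(A_+,A_-)\ne0$, boundedness of $\mathcal DG$ as $S\uparrow1$ forces $A_+A_->0$. Boundedness of $(\mathcal D-\tfrac72)G$ forces $A_+A_-<0$. Hence $A_\pm=0$.

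*Proof of Lemma 2.* In this proof $\lambda=p(\mu)$, which may have either sign. Put

$$b_n=\lambda d_n,\qquad j_n=(m-1)(m^2+11)b_n-(m-3)(m^2+m+10)b_{n-1}.$$

Expanding and using Eq. (6) shows that, for $n\ge1$, Eq. (5) is equivalent to

$$\begin{aligned}y_n&=\rho\,y_{n-1}+\beta\,b_n, & c_n&=r\,c_{n-1}+\frac{y_n}{(m-1)(m-2)},\\ j_n&=\frac{(m+2)j_{n-1}+\lambda^2c_n}{m+1}, & b_n&=\tilde\rho\,b_{n-1}+\frac{j_n}{(m-1)(m^2+11)}.\end{aligned} \tag{7}$$

The initial values are $y_0=(\mu-1)(\mu-2)$ and $j_0=\lambda^2/(\mu+1)$, and the coefficients are

$$\rho=\frac{m^3+11m+60}{(m+1)(m^2+11)},\quad \beta=\frac{m-2}{(m+1)(m^2+11)},\quad r=\frac{m(m-4)}{(m-1)(m-2)},\quad \tilde\rho=1-\frac{m^2+4m+19}{(m-1)(m^2+11)}.$$

We use the following elementary facts.

- $\rho\ge m/(m+1)$. On $[2,7]$ the function $\rho$ decreases, with $\rho(3)=3/2$, $\rho(5)=10/9$ and $\rho(7)=1$. For $m\ge7$ we have $\rho\le1$.
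- For $m\ge2$, $0\le\beta\le\min\{0.015,\,1/[m(m+2)]\}$.
- For $m\ge3$, $0\le\tilde\rho\le m/(m+1)$.
- For $m\ge4$, $r$ increases and $(m-4)/(m-2)\le r\le1$. For $m>4$,

$$\frac{\rho}{r}=\Big(1+\frac{60}{m(m^2+11)}\Big)\frac{(m-1)(m-2)}{(m-1)(m-2)-6}. \tag{8}$$

At fixed $n$, the relations (7) form a cycle $y_n\to c_n\to j_n\to b_n\to y_n$. One turn of the cycle is an affine map of slope $\lambda^2/p(m)^2<1$. Consequently, *each of these variables has the sign of the value obtained by starting the cycle with that variable set to zero.*

With $a=\mu+1$, the first step is explicit:

$$c_1=\frac{a+1}{4}-\frac{30}{a(a^2+6)}-\frac{60}{a^2(a^2+16)},\qquad d_1=\frac{(a-2)N(a)}{4a^2(a^2+6)(a^2+16)},$$

$$N=a^6+3a^5+28a^4+78a^3+132a^2+600a-720,\qquad j_1=\frac{\lambda^2}{a+2}\Big(1+\frac3a+c_1\Big).$$

The coefficient $c_1$ increases with $a$ and is below $-3/4$ at $a=2.363$. Thus $c_1<-3/4$ throughout. Since $N>0$ for $a\ge1$, the sign of $d_1$ is that of $\lambda$, and so $b_1>0$.

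**Case $0<\mu<1$.** Here $y_1\ge\frac32y_0>0$. We have

$$c_1\ge\frac12-\frac{30}{7a}-\frac{60}{17a^2},\qquad r(\mu+4)\le\frac{5\mu}{6a},\qquad \frac{\mu}{a^2}\le\frac14,\qquad \frac{\mu}{a^3}\le\frac4{27}.$$

These give

$$j_1\ge-\tfrac{10}{9}\lambda^2,\qquad r(\mu+4)\,c_1\ge-\tfrac43.$$

Put $\hat y_n=y_n-\lambda^2/[39(m+2)]$ and $B=\lambda^2/[39(\mu+4)]$, so that $\hat y_1=y_1-B$. We have

$$\frac{\lambda^2}{1-\mu}\le(1+\mu)(121-99\mu^2)<24(\mu+4)(2-\mu).$$

Indeed, the difference of the last two expressions is $71-169\mu+75\mu^2+99\mu^3$, which is at least $71-194\mu+174\mu^2>0$. It follows that $B<\frac8{13}y_0<\frac5{12}y_1$.

We claim that for $n\ge2$

$$c_n\ge-\tfrac43,\qquad j_n\ge-\frac{m+4}{5}\lambda^2,\qquad b_n\ge-\frac{\lambda^2}{39},\qquad \hat y_n\ge\rho\,\hat y_{n-1}>0. \tag{9}$$

Assume the previous step, and run the cycle from any $y_n\ge0$.

- For $n=2$ we get $c_2\ge-\frac43$ and $j_2\ge-\frac85\lambda^2$. Since $b_1>0$, also $b_2\ge-\frac{8}{405}\lambda^2$.
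- For $n\ge3$ we get $c_n\ge-1$, because $r(\mu+6)\le7/10$. The bound on $j_n$ follows from $(m+1)(m+4)-(m+2)^2=m>5$. The bound on $b_n$ follows from $5(m^2+4m+19)\ge39(m+4)$ for $m\ge6$.

In both cases the returned value of $y_n$ satisfies the last inequality of (9), because

$$\frac\rho m-\beta-\frac1{m+2}=\frac{75m+120}{m(m+1)(m+2)(m^2+11)}>0.$$

Thus the true $y_n$ is positive, and running the cycle from it proves (9).

Let $P_n$ be the product of the factors $\rho$ over the indices $2,\dots,n$, with $P_1=1$. Then $P_n\ge(\mu+4)/(m+2)$, and $\hat y_n/P_n$ is nondecreasing. Therefore $\sum y_n=+\infty$.

Fix $n$ and put $K=\hat y_n/P_n+B$. Then $y_l\le KP_l$ for $1\le l\le n$. By Eq. (8), $r/\rho\le1-6/[(m-1)(m-2)]$. Induction from $c_1<0$ now gives $c_n\le KP_n/6$. Hence

$$z_n\ge\hat y_n-\tfrac7{12}KP_n\ge\big(\tfrac5{12}y_1-B\big)P_n,$$

and $\sum z_n=+\infty$.

**Case $\mu=1+\xi$ with $0<\lambda<11$.** Here $\xi<0.363$, $\lambda\le30.4\,\xi$ and $y_0=-\xi(1-\xi)$. For $a\ge2$,

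$$\tfrac{14}5a^2(a^2+6)(a^2+16)-N=1.8a^6-3a^5+33.6a^4-78a^3+136.8a^2-600a+720\ge0,$$

because this polynomial is convex there and vanishes at $a=2$ with slope $192$. Thus $d_1\le0.7\,\xi$. Using also $j_1\le\frac7{16}\lambda^2$ and $\rho(\mu+2)\ge1.38$, we obtain

$$0<b_1\le7.7\,\xi,\qquad j_1\le147\,\xi,\qquad \tfrac32y_0\le y_1\le-0.76\,\xi. \tag{10}$$

We prove by induction that $b_n,j_n>0$ and $c_n,y_n<0$ for all $n\ge1$. Two auxiliary quantities are used.

The first is $J_n=j_n/\lambda^2+(m-2)c_n/(2m)$. By Eq. (7),

$$J_n=\frac{m+2}{m+1}\Big[J_{n-1}+\frac{y_n}{2m(m-2)}\Big],\qquad J_0=\frac{(\mu+2)\xi}{2\mu(\mu+1)}\ge\frac{5\xi}{12\mu}.$$

As long as the $b_n$ are nonnegative, $y_n\ge\rho(3)\rho(5)y_0\ge-5\xi/3$. The recurrence then gives $J_n\ge5\xi/(12m)>0$. Together with $c_n<0$, this implies $j_n>0$, which completes the step $n=1$.

For $n\ge2$, start the cycle from $b_n=0$. It gives successively $y_n<0$, $c_n<0$, $J_n>0$ and $j_n>0$, and it returns a positive value. So the true $b_n$ is positive.

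The second quantity is

$$F_n=y_n+\frac{b_n}{2(m+2)}+\frac{j_n}{3(m+2)^3}.$$

Run the cycle from any $c_n\le0$. For $n=2$, Eq. (10) and $\tilde\rho(\mu+4)\le0.61$ give

$$j_2\le172\,\xi,\qquad b_2\le5.9\,\xi,\qquad y_2\le-0.67\,\xi,$$

and hence

$$F_2\le\Big(-0.67+\frac{5.9}{14}+\frac{172}{1029}\Big)\xi<0.$$

For $n\ge3$ we have $F_n\le\rho F_{n-1}$. To see this, compare coefficients. For $b_{n-1}$, use $\beta+1/[2(m+2)]\le1/(2m)$ and $\tilde\rho\le\rho$. For $j_{n-1}$, it suffices that

$$(m+2)\Big[\frac1{2m(m-1)(m^2+11)}+\frac1{3(m+2)^3}\Big]\le\frac1{3m^2}.$$

This is $3m(m+2)^3\le8(m^2-1)(m^2+11)$, which holds for $m\ge7$.

In particular, starting from $c_n=0$ gives $y_n\le F_n<0$ and returns a negative value. So the true $c_n$ is negative. The preceding bounds then apply to the true values, giving $j_n>0$ and $y_n\le F_n<0$. The induction is complete.

Let $P_n$ and $R_n$ now be the products of $\rho$ and of $r$ over the indices $3,\dots,n$. Both are at least $\mathrm{const}/n$. We have shown

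$$P_ny_2\le y_n\le P_nF_2,\qquad c_n\le R_nc_2.$$

In particular $\sum y_n=-\infty$.

The ratio (8) exceeds 1 and decreases with $m$, and it equals $10/7$ at $m=7$. For $m\ge9$ its logarithm is at most

$$\frac{60}{(m-2)m(m+2)}+\frac6{(m-1)(m-3)}.$$

Summing these telescoping terms over $m=9,11,\dots$ gives

$$P_n/R_n\le\tfrac{10}7\exp\big(\tfrac5{21}+\tfrac12\big)<3.$$

Finally, $|y_2|\le\frac53\xi(1-\xi)\le0.386$ and $|c_2|\ge\frac5{12}\cdot\frac34+\frac1{15}|y_2|$. Therefore

$$z_n\ge R_n\big(\tfrac72|c_2|-3|y_2|\big)\ge R_n\big(\tfrac{35}{32}-\tfrac{83}{30}\cdot0.386\big)\ge0.02\,R_n,$$

and $\sum z_n=+\infty$. ∎

### D. The range $\lambda>36$

Put $f=u+v$ and $g=u-v$. Then

$$(L_0-\lambda+2W)f=-Wg,\qquad (L_0+\lambda+2W)g=-Wf.$$

Write $\|h\|_W^2=\int Wh^2$. Since $L_0+\lambda=(\partial_x^2+5)^2+\lambda-36$ is positive, the second equation gives $\|g+f/4\|_W\le\|f\|_W/4$.

Multiply the first equation by $h=xf'-\frac32f$ and integrate by parts:

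$$\int\Big[10f'^2+\big(22+2\lambda-4W-xW'\big)f^2\Big]dx=-\int Wgh\,dx.$$

The right-hand side is at most

$$\tfrac14\|f\|_W\|h\|_W+\tfrac14\int Wfh\le\tfrac1{12}\|h+\tfrac32f\|_W^2=\tfrac1{12}\int x^2Wf'^2.$$

From $\cosh x\ge\sqrt2\,|x|$ we get $x^2W/12\le5T^2$. Also $xW'=2W(1-2T^2)\,x/T$. The series $x/T=\sum T^{2n}/(2n+1)$ shows that

$$(1-2T^2)\,x/T\le1-\tfrac53T^2-\tfrac7{15}T^4,$$

because all omitted terms are negative. Hence

$$\int_0^\infty\Big\{(10-5T^2)f'^2+\big[94-ST^2(720-400T^2-112T^4)\big]f^2\Big\}dx\le0. \tag{11}$$

Let $A=10-5T^2$ and $y=3-7T^2$. Expanding $\int_0^\infty A(f'-yf)^2\ge0$ and using $f(0)=0$ gives

$$\int_0^\infty Af'^2\ge\int_0^\infty\big[2TS(85-70T^2)-Ay^2\big]f^2.$$

Moreover $2T\ge T^2(\frac92-\frac{27}8T^2)$, since $(3T-2)^2(3T+4)\ge0$. Substituting these bounds and using $S+T^2=1$, we find that the left side of (11) is at least $\int_0^\infty\Xi f^2$, where

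$$\Xi=4S^4+\tfrac{287}2S^3T^2-\tfrac{1263}8S^2T^4+\tfrac{519}8ST^6+14T^8.$$

The three middle terms have a nonnegative sum, because $4\cdot\frac{287}2\cdot\frac{519}8>(\frac{1263}8)^2$. So $\Xi>0$, which forces $f=0$ and then $g=0$. Proposition 1 is proved. ∎

## IV. Instability of the dipole in a homogeneous fiber

The idea is that an energy deficit drives the resonant waves $e^{\pm ik_0x}$, while a pulse that stays near the dipole cannot contain much radiation.

### A. Modulated perturbation

Let $\psi$ be as in Theorem 1. Let $I=[Z_0,Z_1]$ be an interval of length $\ell\ge2$ on which $\inf_\theta\|\psi-e^{i\theta}\varphi\|\le\varrho$. The small number $\varrho$ will be fixed below. Constants $C$ do not depend on $\psi$, $\delta$, $I$ or $\varrho$.

Put $\theta=\arg\langle\psi,\varphi\rangle$ and $\eta=e^{-i\theta}\psi-\varphi=u+iv$. Then $\theta$ is absolutely continuous, $\|\eta\|\le\varrho$ and $\langle v,\varphi\rangle=0$. Conservation of energy gives

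$$\Delta(Z):=-\langle u,\varphi\rangle=\tfrac12\big(\|\eta\|^2+\delta\big). \tag{12}$$

Equation (2) becomes

$$\eta_Z=i\big[L_0\eta+W(2\eta+\bar\eta)+\mathcal N-\theta'(\varphi+\eta)\big],\qquad |\mathcal N|\le C\big(|\varphi||\eta|^2+|\eta|^3\big). \tag{13}$$

Differentiating the orthogonality condition yields

$$\big(\tfrac23-\Delta\big)\theta'=2\langle u,W\varphi\rangle+\langle\operatorname{Re}\mathcal N,\varphi\rangle.$$

Identifying $\eta$ with $(u,v)$, we can therefore write $\eta_Z=\mathcal L\eta+\mathcal G$, where

$$\mathcal L(u,v)=\big(-L_-v,\;L_+u-3\langle u,W\varphi\rangle\varphi\big),\qquad \|\mathcal G\|\le C\|\eta\|\big(\|\eta\|+\|\eta\|_\infty+\|\eta\|_\infty^2\big).$$

Define

$$\|\eta\|_{\rm loc}^2=\int|\eta|^2\operatorname{sech}x\,dx,\qquad X=\int_I\|\eta\|^2dZ,\qquad Y=\int_I\|\eta\|_{\rm loc}^2dZ.$$

Divide $I$ into intervals $J$ of length between $1/2$ and $1$. For any $Z'\in J$, apply Eq. (3) to $\psi$ and $e^{i\theta(Z')}\varphi$. Since $\theta(Z)$ is the minimizing phase, this bounds $\eta$ in $L^\infty(J;L^2)\cap L^8(J;L^\infty)$ by $C\|\eta(Z')\|$. Summing over $J$ gives

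$$\|\mathcal G\|^2_{L^2(I\times\mathbb R)}\le C\varrho^2X,\qquad \int_I\!\int|\eta|^3\le C\varrho X,\qquad \|\theta'\|^2_{L^2(I)}\le C(Y+\varrho^2X). \tag{14}$$

### B. Little of the perturbation stays near the dipole

The next lemma is a nonlinear form of the idea behind the RAGE theorem [16].

**Lemma 3.** *For every $\varkappa>0$, if $\varrho$ is small enough, then $Y\le\varkappa(X+1)$.*

*Proof.* Consider complex odd pairs $V=(u,v)\in H^4$ with $\langle v,\varphi\rangle=0$.

No such $V\neq0$ satisfies $\mathcal LV=i\lambda V$ with $\lambda$ real. Indeed, this equation reads $L_+u=\lambda(iv)+c\varphi$ and $L_-(iv)=\lambda u$. For $\lambda\ne0$, apply Proposition 1(b) to $(u,iv+c\varphi/\lambda)$. For $\lambda=0$, apply Proposition 1(a) and note that the decaying solutions of $L_-v=0$ are multiples of $\varphi$. In both cases $u=0$ and $v$ is a multiple of $\varphi$, so $V=0$.

It follows that for each $\varepsilon>0$ there is $C_\varepsilon$ such that

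$$\|V\|_{\rm loc}\le\varepsilon\|V\|+C_\varepsilon\|(\mathcal L-i\lambda)V\|\qquad\text{for all real }\lambda. \tag{15}$$

Otherwise there are $V_n,\lambda_n$ with $\|V_n\|=1$, $\|V_n\|_{\rm loc}\ge\varepsilon$ and $(\mathcal L-i\lambda_n)V_n\to0$. We pass to a subsequence and distinguish two cases.

If $\lambda_n$ is bounded, then $V_n$ is bounded in $H^4$. A weak limit is a nonzero eigenfunction, which we have excluded.

If $|\lambda_n|\to\infty$, then $(L_0\mp\lambda_n)(u_n\pm iv_n)$ is bounded in $L^2$. The Cauchy–Schwarz inequality in Fourier space gives

$$\|u_n\pm iv_n\|_\infty^2\le C\int\frac{dk}{1+(\Omega(k)\mp\lambda_n)^2}\to0.$$

This contradicts $\|V_n\|_{\rm loc}\ge\varepsilon$.

Now let $b(Z)$ be a cutoff supported in $I$, equal to 1 on $[Z_0+1,Z_1-1]$, with $|b'|\le1$. Then $(\partial_Z-\mathcal L)(b\eta)=b'\eta+b\mathcal G$. Apply Eq. (15) to the Fourier transform of $b\eta$ in $Z$, which lies in $H^4$ for almost every frequency. Plancherel's theorem and Eq. (14) give

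$$Y\le2\varepsilon^2X+C(1+C_\varepsilon^2)\varrho^2(X+1).$$

Choose $\varepsilon$ first and then $\varrho$. ∎

### C. The resonant wave

**Lemma 4.** *There is a bounded real odd function $\chi$ with $L_+\chi=\varphi$ and $\langle\chi,\varphi\rangle=0$.*

*Proof.* The real pairs $(\chi,c)$ with $\chi$ odd and $L_+\chi=c\varphi$ form a three-dimensional space. Removing the growing mode $e^x$ leaves a subspace of dimension at least two. On this subspace

$$\chi=Ae^{ik_0x}+\bar Ae^{-ik_0x}+O(e^{-x/2})\qquad(x\to+\infty),$$

and the expansion may be differentiated. By Proposition 1(a), the map $(\chi,c)\mapsto A\in\mathbb C$ is injective. So the dimension is two, and a basis $(\chi_1,c_1),(\chi_2,c_2)$ has independent tails. Green's formula gives

$$c_2\langle\chi_1,\varphi\rangle-c_1\langle\chi_2,\varphi\rangle=2(10-2k_0^2)\lim_{x\to+\infty}(\chi_1\chi_2'-\chi_1'\chi_2)\ne0.$$

Thus $c$ and $\langle\chi,\varphi\rangle$ can be prescribed freely. ∎

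We would like to test Eq. (13) against $\chi$, but $\chi$ does not decay and $\theta$ varies with $Z$. We therefore let the phase travel along the tails of $\chi$ at the group velocity.

**Lemma 5.** *There is an odd function $h(Z,x)$, supported in $|x|\le2\ell$, with $|h|\le C$ and*

$$\big\|(i\partial_Z+L_0)h-e^{i\theta}L_0\chi\big\|_{L^2(I\times\mathbb R)}+\big\|(h-e^{i\theta}\chi)\operatorname{sech}x\big\|_{L^2(I\times\mathbb R)}\le C\big(1+\|\theta'\|_{L^2(I)}\big).$$

*Proof.* We work on $x\ge0$ and extend oddly. Write

$$\chi=\chi_0+\zeta(x)\sum_\pm A_\pm e^{\pm ik_0x},$$

where $\zeta$ is smooth, $\zeta=0$ for $x\le1$, $\zeta=1$ for $x\ge2$, and $\chi_0$ decays exponentially. Let $\Theta=e^{i\theta}$ on $I$, extended by constants outside $I$. Then $\|\Theta'\|_{L^2(\mathbb R)}=\|\theta'\|_{L^2(I)}$.

Define $H_\pm(\cdot,x)$ by applying to $\Theta$ the Fourier multiplier

$$\exp\big[ik_\pm(\omega)x-\omega^2\big],\qquad k_\pm(\omega)=\pm\Big(k_0+\frac{\omega}{\Omega'(k_0)}\Big)+i\omega^2,$$

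where $\omega$ is dual to $Z$. Thus $H_\pm$ is $e^{\pm ik_0x}$ times a translated Gaussian average of $\Theta$, of variance $2(1+x)$. In particular, $H_\pm$ and its $x$-derivatives are bounded.

The polynomial $\Omega(k_\pm(\omega))-\omega$ has degree eight and is divisible by $\omega^2$. Hence $(i\partial_Z+L_0)H_\pm$ is obtained from $\Theta'$ by a multiplier of modulus at most

$$C|\omega|(1+|\omega|)^6e^{-\omega^2(1+x)}.$$

The integral of its square over $x>0$ is bounded uniformly in $\omega$. So

$$\|(i\partial_Z+L_0)H_\pm\|_{L^2(\mathbb R\times\mathbb R_+)}\le C\|\Theta'\|.$$

For $0\le n\le4$, the multiplier that gives $\partial_x^n(H_\pm-\Theta e^{\pm ik_0x})$ from $\Theta$ has modulus at most $C(1+x)|\omega|$. So

$$\|\partial_x^n(H_\pm-\Theta e^{\pm ik_0x})\|_{L^2_Z}\le C(1+x)\|\Theta'\|.$$

Put $h_1=\Theta\chi_0+\zeta\sum A_\pm H_\pm$. Then

$$(i\partial_Z+L_0)h_1-\Theta L_0\chi=i\Theta'\chi_0+\zeta\sum A_\pm(i\partial_Z+L_0)H_\pm+[L_0,\zeta]\sum A_\pm\big(H_\pm-\Theta e^{\pm ik_0x}\big).$$

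The last two estimates give the bounds of the lemma for $h_1$.

Finally, obtain $h$ by cutting $h_1$ off smoothly between $x=\ell$ and $x=2\ell$. The commutator is $O(1/\ell)$ on a region of area $\ell^2$, so its $L^2$ norm is $O(1)$. The other new terms are exponentially small in $\ell$, because $L_0\chi=\varphi-3W\chi$ decays exponentially. ∎

### D. Proof of Theorem 1

Put $\mathcal R=(i\partial_Z+L_0)h-e^{i\theta}L_0\chi$. Equation (13) and Lemma 4 give

$$\begin{aligned}\frac d{dZ}\operatorname{Im}\langle e^{i\theta}\eta,h\rangle={}&-\Delta+\operatorname{Re}\langle e^{i\theta}\eta,\mathcal R\rangle+\operatorname{Re}\langle\mathcal N,e^{-i\theta}h\rangle\\&+\operatorname{Re}\big\langle W(2\eta+\bar\eta)-\theta'\varphi,\;e^{-i\theta}h-\chi\big\rangle.\end{aligned}$$

Integrate over $I$, and use $\|h(Z)\|\le C\sqrt\ell$, Lemma 5 and Eq. (14). The result is

$$\int_I\Delta\,dZ\le C\sqrt\ell\,\big(\|\eta(Z_0)\|+\|\eta(Z_1)\|\big)+C\sqrt X\big(1+\sqrt{Y+\varrho^2X}\big)+CY+C\varrho X.$$

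By Eq. (12), $X\le2\int_I\Delta\,dZ$. Fix $\varkappa$ in Lemma 3 small enough, and then fix $\varrho\le\varkappa$. All terms containing $X$ or $Y$ can now be absorbed on the left, up to a constant. Using Eq. (12) at the endpoints, we obtain an absolute constant $C_1\ge1$ such that

$$\int_I\Delta\,dZ\le C_1\Big(1+\sqrt{\tfrac\ell2\,[\Delta(Z_0)+\Delta(Z_1)]}\Big). \tag{16}$$

Suppose that $\inf_\theta\|\psi-e^{i\theta}\varphi\|\le\varrho$ on $[Z_c-l_*,Z_c+l_*]$, and put

$$M(l)=\int_{Z_c-l}^{Z_c+l}\Delta\,dZ.$$

Equation (12) gives $M(l)\ge\delta l$, so $M\ge2C_1$ for $l\ge l_0=2C_1/\delta$. For $l_0\le l\le l_*$, Eq. (16) then yields $M\le2C_1\sqrt{lM'}$, that is,

$$\Big(-\frac1M\Big)'\ge\frac1{4C_1^2\,l}.$$

Integrating from $l_0$ to $l_*$ gives $\ln(l_*/l_0)\le2C_1$. Hence $l_*\le2C_1e^{2C_1}/\delta$. Every interval of length $C_*/\delta$, with $C_*=5C_1e^{2C_1}$, therefore contains a point where $\inf_\theta\|\psi-e^{i\theta}\varphi\|>\varrho$.

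It remains to allow translations. If $\psi$ is odd and $\|\psi-e^{i\theta}\varphi(\cdot-x_0)\|=d'$, the same equality holds with $-x_0$. So $\|\varphi-\varphi(\cdot-2x_0)\|\le2d'$. Since $\|\varphi-\varphi(\cdot-x_0)\|$ is comparable to $\min(|x_0|,1)$, it follows that $\inf_\theta\|\psi-e^{i\theta}\varphi\|\le Cd(\psi)$. The theorem holds with $c_*=\varrho/C$. ∎

## V. Stability of self-similar dipole solitons

We now turn to the NLSE with continuous distributed coefficients,

$$iU_s=D(s)U_{tt}+iP(s)U_{ttt}-Q(s)U_{tttt}-R(s)|U|^2U+i\Gamma(s)U,\qquad s\ge0. \tag{17}$$

Define the gain factor and the accumulated FOD by

$$A(s)=A_0\exp\int_0^s\Gamma(s')\,ds',\qquad \mathcal Q(s)=\int_0^sQ(s')\,ds'.$$

Let $w>0$ be the inverse width of the dipole and $\nu$ its frequency shift. After absorbing constants into $A_0$, the conditions (40)–(42) of Ref. [4] read

$$P=4\nu Q,\qquad D=(6\nu^2-10w^2)Q,\qquad R=120w^4Q/A^2. \tag{18}$$

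The similarity transformation of that paper takes the form

$$U=A(s)\,\psi(Z,x)\exp\big\{i\big[\nu t+(3\nu^4-10w^2\nu^2+11w^4)\mathcal Q(s)\big]\big\}, \tag{19}$$

$$Z=w^4\mathcal Q(s),\qquad x=w\big[t-t_0+(4\nu^3-20w^2\nu)\mathcal Q(s)\big].$$

Direct substitution shows that $U$ solves Eq. (17) whenever $\psi$ solves Eq. (2), even if $Q$ changes sign. For smooth localized inputs this is the unique solution, by Gronwall's inequality. It extends to $L^2$ inputs by Eq. (3). The choice $\psi=\varphi$ gives the self-similar dipole $U_d$.

Since gain changes the size of the pulse, we use the relative distortion

$$\mathcal E(s)=\inf_{\theta,t_1}\frac{\|U(s,\cdot)-e^{i\theta}U_d(s,\cdot-t_1)\|}{\|U_d(s,\cdot)\|}=\frac{d(\psi(Z(s)))}{\|\varphi\|}.$$

We call $U_d$ *stable* if $\sup_{s\ge0}\mathcal E(s)\to0$ as $\mathcal E(0)\to0$.

**Theorem 2.** *Under the conditions (18), and for any gain profile, the self-similar dipole is stable if and only if*

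$$\sup_{s\ge0}\Big|\int_0^sQ(s')\,ds'\Big|<\infty.$$

*More precisely, the following two statements hold.*

*(i) For every input with $\mathcal E(0)\le1/5$, we have $\mathcal E(s)\le C^{\,1+w^4|\mathcal Q(s)|}\,\mathcal E(0)$.*

*(ii) Suppose that the envelope $\psi(0,\cdot)$ is odd and has energy deficit $\delta>0$. If $\max_{[0,s_*]}\mathcal Q-\min_{[0,s_*]}\mathcal Q\ge C_*/(w^4\delta)$, then $\mathcal E(s)\ge c_*$ for some $s\le s_*$.*

*Proof.* If $\mathcal E(0)\le1/5$, then $\|\psi\|\le1$. Iterating Eq. (3), with $\psi_2$ a shifted and rotated dipole, gives (i). This proves stability when $\mathcal Q$ is bounded.

In (ii), $Z(s)$ covers an interval of length $C_*/\delta$, so Theorem 1 applies. When $\mathcal Q$ is unbounded, a suitable $s_*$ exists for every $\delta>0$. The inputs $\lambda U_d(0,\cdot)$ with $\lambda\uparrow1$ then prove instability. ∎

The theorem decides all the examples of Ref. [4].

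For the periodic profile $Q=d_4\cos gs$, the function $\mathcal Q$ is bounded. The snakelike dipoles in Figs. 1–3 of that paper are therefore stable, with constant or periodic gain.

For $Q=\tanh s$ we have $\mathcal Q=\ln\cosh s$. The dipole in Fig. 4 of that paper is unstable, and an odd input with deficit $\delta$ is distorted by the distance $s=C_*/(w^4\delta)+\ln2$.

More generally, a periodic FOD profile gives a stable dipole exactly when its mean $\bar Q$ is zero. Any residual mean, however small, produces a fixed distortion within a distance of order $1/(w^4|\bar Q|\delta)$.

## VI. Conclusion

We have proved that the exact dipole of the NLSE with dispersion up to fourth order is orbitally unstable in every homogeneous fiber that supports it. Each antisymmetric input with energy deficit $\delta>0$ departs from it within a normalized distance $C_*/\delta$, the scale suggested by the formal theory of embedded solitons [10]. Among the inhomogeneous fibers of Ref. [4], the dipole is stable precisely in those with bounded accumulated FOD. Because the guaranteed departure length grows as $\delta\to0$, the instability is compatible with simulations over a limited distance that show a robust pulse.

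Some questions remain. The constants $c_*$ and $C_*$ are not explicit, because Lemma 3 uses compactness. We have not decided whether the linearization also has exponentially growing modes; the theorems hold in either case. Nor have we determined the final state of the pulse, or the fate of inputs with excess energy.
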